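\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tg}{\tau_{\rm gap}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The slowest samples of the Sherrington-Kirkpatrick model\\ are hidden ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the far tail of the disorder distribution of the relaxation time $\tau$ of the Sherrington-Kirkpatrick model, and the samples that produce it. At every temperature, below $T_c$ as well as above, and for every $x$ beyond a threshold, we prove that $\ln\tau\ge xN$ has probability $\exp(-NI(x)+o(N))$. The function $I$ is explicit, and is the same for binary and Gaussian couplings. A sample in this tail is a Mattis ferromagnet plus bounded noise, and it obeys $\ln\tau=\ln Z-\E\ln Z+o(N)$. This relates $\ln\tau$ to the largest eigenvalue of the coupling matrix, to the local fields, to $\langle q^2\rangle$ and to the relaxation time at a second temperature. For binary couplings we follow the tail up to barriers of order $N^{3/2}$.
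\end{abstract}

In the spin glass phase of the Sherrington-Kirkpatrick (SK) model~\cite{SK}, the equilibrium relaxation time $\tau$ varies by orders of magnitude between disorder samples. Approximate calculations and simulations point to $\ln\tau\propto N^{1/3}$ for a typical sample of $N$ spins~\cite{RM,AB}. Much less is proved. Overlap barriers give bounds on the spectral gap of mean field spin glasses~\cite{BJ}, and the SK mixing time from the worst initial state is exponential in $N$ at low enough temperature~\cite{Sellke}. From a typical equilibrium state it lies between two stretched exponentials~\cite{OAI}. These results are about typical samples.

This note is about the rare ones. Monthus and Garel~\cite{MG} considered samples with probability $\exp(-{\rm const}\,N^\alpha)$ and a barrier $\ln\tau\propto N^b$. They compared two candidates: ferromagnetic samples ($\alpha=2$, $b=3/2$), and samples whose local fields are all large ($\alpha=b=1$). Their numerical data favoured the second. Billoire~\cite{Bil} then plotted $\ln\tau$ against the largest eigenvalue $\lambda_N$ of the couplings, the density of small local fields, and the squared overlap $\langle q^2\rangle$. These plots singled out the fast samples, but neither candidate was seen to dominate among the slow ones. They also showed a nearly linear relation between the values of $\ln\tau$ at two temperatures.

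We identify the slow samples, and compute their probability, for barriers from a large multiple of $N$ up to order $N^{3/2}$. In this range the two candidates belong to one family, and $\alpha=2b-1$. The closest rigorous results that we know are of two kinds. Upper large deviations have been computed for static quantities: the free energy~\cite{Tal07,Pan,AL}, the ground state energy~\cite{CGKLM} and $\lambda_N$~\cite{GH}. For the spherical model with a large spike planted by hand, Gheissari, Grant and Yu~\cite{GGY} showed that the exponential rate of the mixing time is a free energy difference. Here the spins are Ising, the barrier has to be crossed inside the glass phase, and the spike is not assumed: it follows from slowness alone.

The couplings are $J_{ij}=J_{ji}=g_{ij}/\sqrt N$, with $J_{ii}=0$. The $g_{ij}$, $i<j$, are independent, and either uniform on $\pm1$ or standard Gaussian. For $\sigma\in\{\pm1\}^N$ put
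\[
H(\sigma)=H_J(\sigma)=\tfrac12\,\sigma\cdot J\sigma,\qquad
Z(\beta;S)=\sum_{\sigma\in S}e^{\beta H(\sigma)} .
\]
The energy is $-H$, and $\beta=1/T$ with $T_c=1$. We write $Z=Z(\beta)$ for the full sum, $\mu$ and $\langle\cdot\rangle$ for the Gibbs measure and average, $q=\sigma\cdot\sigma'/N$ for the overlap, and $\Prob$, $\E$ for the law of the disorder. The limit $F=F(\beta)=\lim N^{-1}\E\ln Z$ is given by the Parisi formula~\cite{Tal06} and is the same for both laws~\cite{CH}.

Each spin attempts Metropolis flips at rate one. The equilibrium autocorrelation is $q_d(t)=N^{-1}\langle\sigma(0)\cdot\sigma(t)\rangle$, a decreasing function. Following~\cite{Bil}, $\tau=\tau(\beta)$ is defined by $q_d(\tau)=\frac12\sqrt{\E\langle q^2\rangle}$. We also use the inverse spectral gap studied in~\cite{MG},
\[
\tg=\max_f\frac{{\rm Var}_\mu f}{\cE(f)},\qquad
\cE(f)=\sum_{\{\sigma,\sigma'\}}\min\bigl(\mu(\sigma),\mu(\sigma')\bigr)\bigl(f(\sigma)-f(\sigma')\bigr)^2,
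\]
where the sum is over pairs differing by one flip. Since $q_d(t)\le e^{-t/\tg}$ and $\langle q^2\rangle\ge1/N$, we have $\tau\le N\tg$ for large $N$.

The last ingredient is the replica symmetric formula for the moments of $Z$. For Gaussian couplings and real $n\ge1$, it is a theorem of Talagrand~\cite{Tal07}, reproved by Panchenko~\cite{Pan}, that
\begin{gather}
\Lambda(n):=\lim_{N\to\infty}N^{-1}\ln\E Z^n=\max_{0\le q\le1}\Psi(n,q),\label{Lambda}\\
\Psi(n,q)=n\ln2+\frac{\beta^2}{4}\bigl(n-2nq-n(n-1)q^2\bigr)+\ln\E_z\cosh^n(\beta\sqrt q\,z),\notag
\end{gather}
with $z$ a standard Gaussian variable. Below, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ the Frobenius norm. The constants $c,C$, and those in error terms depending on $x$, $n$ or $\theta$, depend only on the temperatures. Unless stated otherwise, $N$ is taken large after all other parameters are fixed.

\begin{theorem}\label{T1}
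For every $\beta>0$ there is $x_0$ such that for $x\ge x_0$, with binary or Gaussian couplings,
\[
\lim_{N\to\infty}-\frac1N\ln\Prob(\ln\tau\ge xN)=I(x):=\sup_{n\ge1}\bigl[n(x+F)-\Lambda(n)\bigr].
\]
The same holds for $\tg$. The supremum is attained at a single point $n(x)$, and
\begin{equation}\label{asym}
n(x)=\frac{2(x+F)}{\beta^2}+O(e^{-cx}),\qquad I(x)=\frac{(x+F)^2}{\beta^2}-\ln2+O(e^{-cx}).
\end{equation}
\end{theorem}

The next theorem describes the samples in this tail. It involves a second inverse temperature $\beta'$, which may equal $\beta$.

\begin{theorem}\label{T2}
Let $\beta,\beta'>0$, let $x$ exceed a threshold depending only on $\beta$ and $\beta'$, and put $\theta=\beta n(x)$. Fix $\varepsilon>0$. Conditionally on $\ln\tau(\beta)\ge xN$, the following hold with probability tending to one.

(a) There is $\xi\in\{\pm1\}^N$ with $\|J-\theta\,\xi\xi^{T}/N\|\le8$.

(b) $|\ln\tau(\beta')-\ln Z(\beta')+NF(\beta')|\le\varepsilon N$, and $\ln\tau(\beta)\le(x+\varepsilon)N$.

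(c) The second largest eigenvalue of $J$ satisfies $\lambda_{N-1}\le8$, and
\begin{equation}\label{eig}
N^{-1}\ln\tau(\beta')=\tfrac12\beta'\lambda_N-F(\beta')+O(1/x).
\end{equation}

(d) At inverse temperature $\beta'$, $\langle q^2\rangle\ge1-C/x^2$, and the Gibbs average of the fraction of sites with local field $|(J\sigma)_i|\le\theta/2$ is at most $C/x^2$.
\end{theorem}

By (a), a slow sample is a ferromagnet with mean coupling $\theta/N$ after a gauge transformation. By (d), it also has the depleted local fields proposed in~\cite{MG}. Using (\ref{eig}) at two temperatures gives
\[
N^{-1}\ln\tau(\beta')+F(\beta')=\frac{\beta'}{\beta}\bigl(N^{-1}\ln\tau(\beta)+F(\beta)\bigr)+O(1/x),
\]
a linear law of the kind observed for typical samples in~\cite{Bil}.

For still larger barriers the boundedness of binary couplings matters. Let
\[
\varphi(p)=\tfrac12\bigl[(1+p)\ln(1+p)+(1-p)\ln(1-p)\bigr].
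\]

\begin{theorem}\label{T3}
Take binary couplings and any $\beta>0$. Let $B=B_N$ satisfy $B/N\to\infty$, and suppose that $p=2B/(\beta N^{3/2})$ stays below a constant smaller than one. Then
\[
\ln\Prob(\ln\tau\ge B)=-(1+o(1))\tfrac12N^2\varphi(p).
\]
Put $\theta=p\sqrt N$. Conditionally on $\ln\tau\ge B$, with probability tending to one, $\|J-\theta\xi\xi^T/N\|=o(\theta)$ for some $\xi\in\{\pm1\}^N$, and $\ln\tau=(1+o(1))\beta N\lambda_N/2$.
\end{theorem}

The mechanism behind these statements is as follows. To relax, a slow sample must go from $\xi$ to $-\xi$. On the way it crosses the equator $\sigma\cdot\xi\approx0$, where the spike is invisible and the system is an ordinary spin glass with free energy $F$. Two facts have to be proved: the glassy landscape near the equator adds no extensive barrier (Proposition~\ref{cross}), and conditioning on a large $Z$ does not raise the free energy of a suitable equator (Proposition~\ref{tilt}).

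We start with the function $\Lambda$.

\begin{lemma}\label{L1}
For large $n$, $\Lambda$ is analytic and strictly convex, and $\Lambda(n)=\ln2+n^2\beta^2/4+O(e^{-cn})$. Consequently (\ref{asym}) holds.
\end{lemma}

\begin{proof}
Put $A_n(s)=\E_z\cosh^n(\sqrt s\,z)$ and $\rho_n=A_{n-2}/A_n\in(0,1]$. The heat equation gives $\partial_s\ln A_n=\frac12(n^2-n(n-1)\rho_n)$. Therefore $|\partial_s\ln\rho_n|\le n^2$ and
\[
\partial_q\Psi=\tfrac12\beta^2n(n-1)\bigl(1-q-\rho_n(\beta^2q)\bigr).
\]
From $2^{-n}e^{n^2s/2}\le A_n\le2e^{n^2s/2}$ we get $\Psi=\frac14n^2\beta^2(1-(1-q)^2)+O(n)$, so every maximiser has $q>1/2$ when $n$ is large. Splitting $A_{n-2}$ at $|\sqrt s\,z|=ns/4$ gives $\rho_n\le2^ne^{-n^2s/4}+4e^{-ns/2}$. Thus $\rho_n(\beta^2q)$ and its derivative are $O(e^{-cn})$ on $[\frac12,1]$. The maximiser is then unique, analytic in $n$, and equal to $1-O(e^{-cn})$. Hence $\Lambda(n)=\Psi(n,1)+O(e^{-cn})$. Completing the square,
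\[
\Psi(n,1)=\ln2+\tfrac14n^2\beta^2+\ln\E\bigl[(1+e^{-2y})^n\,1_{y>0}\bigr],
\]
with $y$ Gaussian of mean $n\beta^2$ and variance $\beta^2$. The last term is $O(e^{-cn})$. A convex analytic function that is not affine is strictly convex. Convexity also gives $\Lambda'(n)=n\beta^2/2+O(e^{-cn})$, with a smaller $c$, and (\ref{asym}) follows from $\Lambda'(n(x))=x+F$.
\end{proof}

Three standard estimates will be used repeatedly. First, let the $g_{ij}$ be independent and centred, and either standard Gaussian or confined to intervals of length two. The sub-Gaussian tail of $w\cdot Jw$, applied to a $\frac14$-net of unit vectors $w$, gives
\begin{equation}\label{norm}
\Prob(\|J\|\ge t)\le2\cdot9^Ne^{-Nt^2/16}.
\end{equation}
This tends to zero for $t=6$. Second, Gaussian concentration gives, for fixed $s>0$,
\begin{equation}\label{conc}
\ln\E Z^s\le N(sF+s^2\beta^2/4)+o(N).
\end{equation}

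The third is Lindeberg's replacement argument, in multiplicative form. Suppose that $G>0$ satisfies $|\partial^lG/\partial g_{ij}^l|\le KN^{-l/2}G$ for $l=1,2,3$, with $K$ independent of $N$. Replace one Gaussian $g_{ij}$ by a variable bounded by two, with mean zero and variance $1+O(1/N)$. Taylor's formula about $g_{ij}=0$ shows that $\E G$ changes by a factor $1+O(N^{-3/2})$. Replacing all of them changes $\E G$ by a factor $e^{O(\sqrt N)}$. The hypothesis holds for $e^{\beta H(\sigma)}$. It is preserved by arbitrary positive sums, and by a fixed number of products and real powers. In particular (\ref{Lambda}) and (\ref{conc}) hold for all these laws.

Next comes a crude bound on the dynamics, by the method of canonical paths. If $\sigma$ and $\sigma'$ are joined by at most $\ell$ flips through configurations of weight at least $\mu_0$, then
\begin{equation}\label{path}
(f(\sigma)-f(\sigma'))^2\le\ell^2\,\cE(f)/\mu_0 .
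\end{equation}
We also note that flipping $uN$ spins changes $H_J$ by at most $2\|J\|N\sqrt u$.

\begin{lemma}\label{crude}
For large $N$ and every symmetric $J$ with zero diagonal,
\[
\tg\le2N^24^N\exp\bigl(\beta\max H+10\beta\|J\|N^{3/4}\bigr).
\]
\end{lemma}

\begin{proof}
Draw a uniform configuration $\omega$ and independent uniform times $U_i\in[0,1]$. Start from $\sigma$, and set spin $i$ to $\omega_i$ at time $U_i$. At time $t$ the spins are independent with mean $(1-t)\sigma$. So $H$ has mean $(1-t)^2H(\sigma)$ and variance at most $2N\|J\|^2$.

Let $L=\lceil\sqrt N\rceil$. By Chebyshev's inequality, with probability at least $23/25$, $H$ is within $5\|J\|\sqrt{NL}$ of its mean at all the times $l/L$. With probability tending to one, at most $2\sqrt N$ spins change between two consecutive such times. Do the same from $\sigma'$, with the same $\omega$. With positive probability we obtain a path from $\sigma$ to $\sigma'$, of length at most $2N$, on which
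\[
H\ge\min(H(\sigma),H(\sigma'),0)-10\|J\|N^{3/4}.
\]
Since $\max H\ge0$, the minimum is at least $\min(H(\sigma),H(\sigma'))-\max H$. Now insert (\ref{path}) in ${\rm Var}_\mu f=\frac12\sum\mu(\sigma)\mu(\sigma')(f(\sigma)-f(\sigma'))^2$.
\end{proof}

The following lemma says that no equator can have a free energy below $F$, even in an exponentially rare sample. Its proof combines Chatterjee's construction of orthogonal states from disorder chaos~\cite{Cha09} with the improved concentration of many orthogonal replicas, an idea of Subag~\cite{Subag,CPS}. We write $P_V$ for the orthogonal projection on a subspace $V$.

\begin{lemma}\label{slab}
Fix $\beta,\eta,A>0$ and an integer $d$. With probability at least $1-e^{-AN}$, for every subspace $V\subset\mathbb R^N$ of dimension at most $d$,
\begin{equation}\label{slabeq}
Z(\beta;S_V)\ge e^{N(F-\eta)},\qquad S_V=\{\sigma:\ |P_V\sigma|^2\le\eta N\}.
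\end{equation}
\end{lemma}

\begin{proof}
Let $Y$ be the sum of $\exp(\beta\sum_aH(\sigma^a))$ over the $k$-tuples whose mutual overlaps are at most $1/k$ in absolute value. Take Gaussian couplings first. Let $J^a=uJ+\sqrt{1-u^2}\,\tilde J^a$, where $0<u<1$ and the $\tilde J^a$ are independent copies of $J$. By disorder chaos~\cite[section 1.2]{Cha09}, the overlap of Gibbs samples of $J^a$ and $J^b$, $a\ne b$, tends to zero in mean square. Also, with probability tending to one, $N^{-1}\ln Z_{J^a}\ge F-o(1)$ and $|H_{J^a}-H_J|\le3N\sqrt{2-2u}$ everywhere, by (\ref{norm}). Letting $u\to1$ shows that $\ln Y\ge kNF-o(N)$ in probability.

As a function of $g$, $\ln Y$ has squared Lipschitz constant at most $\frac12\beta^2N\max\sum_{a,b}q_{ab}^2\le\beta^2kN$. Hence, for fixed $s>0$,
\[
\ln\E Y^{-s}\le kN(-sF+s^2\beta^2/2)+o(N).
\]
By replacement this also holds for binary couplings. Markov's inequality with $s=\eta/(2\beta^2)$ gives $Y\ge e^{kN(F-\eta/2)}$, except with probability $\exp(-kN\eta^2/(8\beta^2)+o(N))$. It also gives $Z\le e^{KN}$, with $K=\ln2+\beta^2/4+A+1$, except with probability $e^{-(A+1)N}$.

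The overlap matrix of an allowed tuple has norm at most two, so $\sum_a|P_V\sigma^a|^2\le2dN$. At most $L=\lfloor2d/\eta\rfloor$ of the replicas therefore lie outside $S_V$, and $Y\le2^kZ^LZ(\beta;S_V)^{k-L}$. Taking $k$ large proves the claim.
\end{proof}

We now show that a very low energy forces a spike. Let $M_\xi=(\xi\xi^T-{\rm Id})/N$. Let $\mathcal K_\eta(\beta)$ be the closed convex set of symmetric matrices $W$, with zero diagonal, such that $\|W\|\le6$ and $Z_W(\beta)\le e^{N(F(\beta)+\eta)}$. Let $\mathcal B(\theta,r)$ be the event that $J$ has \emph{no} decomposition
\begin{equation}\label{dec}
J=\theta M_\xi+W+D,\qquad \xi\in\{\pm1\}^N,\quad W\in\mathcal K_\eta(\beta),\quad\|D\|_F\le r .
\end{equation}

\begin{lemma}\label{spike}
For fixed $\beta,\eta,\theta,r>0$, we have $\E[Z(\theta)1_{\mathcal B(\theta,r)}]\le2^{N+1}e^{N\theta^2/4-Nr^2/40}$.
\end{lemma}

\begin{proof}
Fix $\xi$, which by gauge symmetry we may take to be $\one=(1,\dots,1)$. Reweight $\Prob$ by $e^{\theta H(\xi)}$. The normalising constant is at most $e^{N\theta^2/4}$. The couplings stay independent, and $J$ has mean $\theta_NM_\xi$ with $\theta_N\to\theta$. By (\ref{norm}), (\ref{conc}) and Markov's inequality, $J-\theta_NM_\xi\in\mathcal K_\eta(\beta)$ with probability at least $1/2$.

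For a convex set $\mathcal A$ and a product measure on a cube $[-1,1]^m$, Talagrand's inequality~\cite{Tal95} states that $\Prob(\mathcal A)\,\Prob({\rm dist}(g,\mathcal A)\ge t)\le e^{-t^2/16}$. The same bound holds for the Gaussian measure. Here $\|M_\xi\|_F\le1$, and a Frobenius distance $r$ for $J$ is a distance $r\sqrt{N/2}$ for $g$. So the reweighted probability of $\mathcal B(\theta,r)$ is at most $2e^{-Nr^2/40}$. It remains to sum over $\xi$.
\end{proof}

To cross the equator we need to control the drift of the spins in equilibrium. The next estimate is an application of Chatterjee's method of exchangeable pairs~\cite{Cha07}.

\begin{lemma}\label{drift}
Let $W$ be symmetric with zero diagonal and $\|W\|\le6$, and let $\pi$ be its Gibbs measure. Put $X_i(\sigma)=\tanh(\beta(W\sigma)_i)-\sigma_i$ and $C_1=4+24\beta+144\beta^2$. For every unit vector $w$ and every $y>0$, we have $\pi(|w\cdot X|\ge y)\le2e^{-y^2/C_1}$.
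\end{lemma}

\begin{proof}
Let $\sigma'$ be obtained from $\sigma\sim\pi$ by a heat bath update at a uniform site. The pair is exchangeable, and $\Phi=Nw\cdot(\sigma'-\sigma)$ is antisymmetric, with conditional mean $h(\sigma)=w\cdot X(\sigma)$. Theorem 1.5 of~\cite{Cha07} gives the tail $2e^{-y^2/(2\Delta)}$ for $h$, whenever $\Delta$ bounds $\frac12\E[\,|(h(\sigma)-h(\sigma'))\Phi|\mid\sigma]$. That quantity is at most $\sum_i|w_i|\,|h(\sigma)-h(\sigma^{(i)})|$, where $\sigma^{(i)}$ has spin $i$ flipped. With $v_j=w_j/\cosh^2(\beta(W\sigma)_j)$, Taylor's formula gives
\[
|h(\sigma)-h(\sigma^{(i)})|\le2|w_i|+2\beta|(Wv)_i|+2\beta^2\sum_jW_{ij}^2|w_j| .
\]
The matrix $(W_{ij}^2)$ has row sums at most $36$, so $\Delta=2+12\beta+72\beta^2$ will do.
\end{proof}

We can now prove the sharp upper bound on the relaxation time. It uses nothing about the mixing of the spin glass $W$, which may itself be exponentially slow. The idea is to leave the equator under an exponentially growing magnetic field. The entropy cost of doing so is quadratic in the magnetisation reached, and the spike pays for it.

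\begin{proposition}\label{cross}
For every $\beta>0$ there are $\delta\in(0,1)$ and $\theta_0\ge1$ with the following property. Given $\theta\ge\theta_0$ and $\varepsilon>0$, there are $\eta>0$ and $d$ such that, for large $N$, every $J$ that satisfies (\ref{dec}) with $r=\delta\theta$, and satisfies (\ref{slabeq}) whenever $\dim V\le d$, obeys
\[
\tg\le Z\,e^{-N(F-\varepsilon)} .
\]
\end{proposition}

\begin{proof}
Take $\xi=\one$, and put $m(\sigma)=\one\cdot\sigma/N$. Define, in terms of $\beta$ alone,
\[
\chi=\frac{1}{2\cosh^2(12\beta+1)},\qquad\kappa=\frac{32C_1}{\chi^2},\qquad m_*=\frac{\chi}{4\kappa},\qquad\delta=\frac{m_*^2}{2}\le\frac{\chi^2}{64}.
\]
Choose $\theta_0\ge1$ so that for $\theta\ge\theta_0$
\begin{equation}\label{theta0}
\frac{\beta\theta\chi^2}{32}\ge\kappa,\qquad\frac{\beta(\delta\theta-7)}2\ge F,\qquad
\frac{\beta(\theta-\delta\theta-7)}2-F\ge\ln2+\beta(6+\delta\theta).
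\end{equation}
Given $\theta$ and $\varepsilon$, choose $0<b_0\le1/(8\kappa)$ with $(\beta\theta+\kappa)b_0^2\le\varepsilon/2$. Then choose $\eta$ so small that $\sqrt\eta\le\chi b_0/4$ and $\eta':=(2+\beta(\theta+1))\eta\le\kappa b_0^2/2$.

\emph{Step 1: the starting set.} Let $V$ be spanned by $\one$ and by the eigenvectors of $D$ whose eigenvalues exceed $\eta$ in absolute value. Then $\dim V\le d:=1+\lceil\theta^2/\eta^2\rceil$. Put $R(\sigma)=|P_V\sigma|/\sqrt N\ge|m(\sigma)|$. We have
\begin{equation}\label{HJW}
\bigl|H_J-H_W-\tfrac12\theta(Nm^2-1)\bigr|\le\tfrac12N(\delta\theta R^2+\eta).
\end{equation}
Let $\pi$ be the Gibbs measure of $W$. Combining (\ref{HJW}) on $S_V$ with (\ref{slabeq}) and $W\in\mathcal K_\eta(\beta)$ gives
\begin{equation}\label{start}
Z_W\ge e^{N(F-\eta')},\qquad\pi(S_V)\ge e^{-N\eta'}.
\end{equation}

\emph{Step 2: a driven chain.} Draw $\sigma^0$ from $\pi(\cdot\,|\,S_V)$. To go from $\sigma^j$ to $\sigma^{j+1}$, pick a uniform site $i$ and redraw its spin with weight $\exp(\sigma_i(\beta(W\sigma)_i+a_j))$. The field is $a_j=\kappa b_j$, with $b_j=b_0e^{\kappa j/N}$. Stop at the last index $j_1=O(N)$ with $a_{j_1}\le1$. Let $\nu_j$ be the law of $\sigma^j$.

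Write $\pi_i$ for the conditional expectation over spin $i$. An update at $i$ in a field $a$ maps a density $u$ with respect to $\pi$ to $(\pi_iu)\,e^{a\sigma_i}/\pi_ie^{a\sigma_i}$. Now $\pi_ie^{2a\sigma_i}\le e^{a^2}(\pi_ie^{a\sigma_i})^2$, because $a\mapsto\ln\pi_ie^{a\sigma_i}$ has second derivative at most one. So the update multiplies $\pi(u^2)$ by at most $e^{a^2}$, and by convexity so does the average over $i$. Therefore
\begin{equation}\label{chi2}
\sum_\sigma\frac{\nu_j(\sigma)^2}{\pi(\sigma)}\le\exp\Bigl(N\eta'+\sum_{l<j}a_l^2\Bigr)\le e^{N\kappa b_j^2}.
\end{equation}

\emph{Step 3: its magnetisation grows.} Apply Lemma~\ref{drift}, with $y=\chi a_j\sqrt N/4$, to a $\frac12$-net of the unit sphere of $V$. This gives
\[
\pi\bigl(|P_VX|\ge\chi a_j\sqrt N/2\bigr)\le2\cdot5^de^{-2N\kappa b_j^2}.
\]
By (\ref{chi2}) and the Cauchy-Schwarz inequality, the same event has $\nu_j$-probability at most $(2\cdot5^d)^{1/2}e^{-N\kappa b_0^2/2}$. With probability tending to one it occurs for no $j\le j_1$.

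The conditional mean of $\sigma^{j+1}-\sigma^j$ is $(X+X')/N$, where
\[
X'_i=\tanh(\beta(W\sigma)_i+a_j)-\tanh(\beta(W\sigma)_i)\in[0,a_j].
\]
Since $|W\sigma|^2\le36N$, at least three quarters of the sites have $|(W\sigma)_i|\le12$. Hence $\one\cdot X'\ge\chi a_jN$. So the drift of $m$ is at least $\chi a_j/(2N)$, and the drift of $P_V\sigma/\sqrt N$ has norm at most $2a_j/N$.

The increments of $P_V\sigma/\sqrt N$ have second moment at most $4d/N^2$. By Doob's inequality the martingale part is $o(1)$ in probability, uniformly in $j\le j_1$. Finally $N^{-1}\sum_{l<j}a_l=b_j-b_0+o(1)$, and $R(\sigma^0)\le\chi b_0/4$. Thus, with probability tending to one, for all $j\le j_1$,
\[
\sigma^j\in G_j:=\{\sigma:\ m(\sigma)\ge\chi b_j/2-\chi b_0,\ \ R(\sigma)\le2b_j\}.
\]

\emph{Step 4: it meets no higher barrier.} On $G_j$ we have $m^2\ge\chi^2b_j^2/8-\chi^2b_0^2$. So (\ref{HJW}) gives $H_J-H_W\ge N\theta(\chi^2b_j^2/32-b_0^2)$ there. Since $\pi/\mu=(Z/Z_W)e^{-\beta(H_J-H_W)}$, equations (\ref{theta0}), (\ref{start}) and (\ref{chi2}) give
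\[
\sum_{\sigma\in G_j}\frac{\nu_j(\sigma)^2}{\mu(\sigma)}\le Ze^{N(-F+\eta'+\beta\theta b_0^2)}\le Ze^{-N(F-\varepsilon/2)} .
\]
Let $|\nabla f|(\sigma)$ be the largest change of $f$ under one flip. Neighbouring weights differ by a factor at most $e^{2\beta\|J\|\sqrt N}$, so $\langle|\nabla f|^2\rangle\le e^{o(N)}\cE(f)$. By Cauchy-Schwarz,
\begin{equation}\label{grad}
\sum_{\sigma\in G_j}\nu_j(\sigma)|\nabla f|(\sigma)\le\bigl(Ze^{-N(F-\varepsilon/2)+o(N)}\cE(f)\bigr)^{1/2}.
\end{equation}

On $G_{j_1}$ we have $m\ge m_*$. From there, flip the negative spins one at a time until $\one$ is reached. Along this last piece $H_J\ge N(\delta\theta-7)/2$, so $\mu\ge e^{NF}/Z$ by (\ref{theta0}), and (\ref{path}) applies.

Run a second chain from the same $\sigma^0$, with the fields $-a_j$. By symmetry it leads to $-\one$ with the same estimates. With probability at least $1/2$ both chains stay in their sets $\pm G_j$. On this event, bound $|f(\one)-f(-\one)|$ by the sum of the $O(N)$ increments of $f$ along the two paths. Taking expectations and using (\ref{grad}),
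\begin{equation}\label{ends}
(f(\one)-f(-\one))^2\le Ze^{-N(F-\varepsilon/2)+o(N)}\,\cE(f).
\end{equation}

\emph{Step 5: the two wells.} Join each $\sigma$ with $m\ge0$ to $\one$ by flipping its negative spins, and each other $\sigma$ to $-\one$ in the same way. Along such a path $m^2$ increases, so $H_J$ never falls more than $N(6+\delta\theta)$ below its initial value. By (\ref{path}),
\[
{\rm Var}_\mu f\le\langle(f-f(\one))^2\rangle\le2N^22^Ne^{\beta N(6+\delta\theta)}\cE(f)+2(f(\one)-f(-\one))^2 .
\]
Since $Z\ge e^{\beta H(\one)}\ge e^{\beta N(\theta-\delta\theta-7)/2}$, the last condition in (\ref{theta0}) bounds the first term by $2N^2Ze^{-NF}\cE(f)$. With (\ref{ends}) this finishes the proof.
\end{proof}

We turn to the observables studied in~\cite{Bil}, and to the lower bound on $\tau$. For a configuration $\zeta$, its equator is $Q_\zeta=\{\sigma:|\sigma\cdot\zeta|\le1\}$.

\begin{lemma}\label{mattis}
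Fix $\beta$. Suppose $\|J-\theta\xi\xi^T/N\|\le8$, where $\theta\le\sqrt N$ exceeds a constant depending on $\beta$.

(i) The Gibbs probability of being more than $CN/\theta^2$ flips away from both $\xi$ and $-\xi$ is at most $2Ne^{-cN/\theta}$.

(ii) $\ln Z=\beta N\lambda_N/2+O(N/\theta)$, $\lambda_{N-1}\le8$ and $1-\langle q^2\rangle=O(\theta^{-2})$. The mean fraction of sites with $|(J\sigma)_i|\le\theta/2$ is $O(\theta^{-2})$.

(iii) If $\zeta$ is within $N/100$ flips of $\pm\xi$ and $(1+Nt)\mu(Q_\zeta)\le1/10$, then $\tau>t$.
\end{lemma}

\begin{proof}
Put $A=J-\theta\xi\xi^T/N$. If $\sigma$ differs from $\xi$ at $uN\le N/2$ sites, then $H(\sigma)-H(\xi)\le N(16\sqrt u-\theta u)$. There are at most $e^{2N\sqrt u}$ such $\sigma$. Their total weight relative to $\xi$ is thus at most $\exp N((16\beta+2)\sqrt u-\beta\theta u)$. This gives (i), and also $\ln Z=\beta H(\xi)+O(N/\theta)$.

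On $\xi^\perp$ the quadratic form of $J$ has norm at most $8$, so $\lambda_{N-1}\le8$. The component of $J\xi/\sqrt N$ orthogonal to $\xi$ has norm at most $8$, and $\lambda_N\ge\theta-8$. The Schur complement formula gives $0\le\lambda_N-2H(\xi)/N\le64/(\theta-16)$. The bound on $\langle q^2\rangle$ follows from (i). For the local fields, write $J\sigma=\theta(\sigma\cdot\xi/N)\xi+A\sigma$, with $|A\sigma|^2\le64N$. When $|\sigma\cdot\xi|\ge3N/4$, a site with $|(J\sigma)_i|\le\theta/2$ has $|(A\sigma)_i|\ge\theta/4$. This proves (ii).

The stationary dynamics enters $Q_\zeta$ at mean rate at most $N\mu(Q_\zeta)$. So it avoids $Q_\zeta$ up to time $t$ with probability at least $9/10$, and then $\sigma\cdot\zeta$ keeps its sign. By (i), with probability $9/10-o(1)$ the configurations $\sigma(0)$ and $\sigma(t)$ are both within $N/100$ flips of the same one of $\pm\xi$. Their overlap is then at least $0.96$. Hence $q_d(t)>1/2$, and $\tau>t$.
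\end{proof}

Let $\Prob_n$ be the law of the disorder reweighted by $Z(\beta)^n/\E Z(\beta)^n$. Call an event \emph{$n$-typical} if its complement has $\Prob_n$-probability exponentially small in $N$. For large $n$, Lemma~\ref{L1} and Chernoff's bound show that
\begin{equation}\label{Ztyp}
|N^{-1}\ln Z(\beta)-\Lambda'(n)|\le\varepsilon\quad\mbox{is $n$-typical for every }\varepsilon>0 .
\end{equation}
Property (\ref{slabeq}), at any temperature, is also $n$-typical. This follows from Lemma~\ref{slab} with $A$ large, because $\Prob_n(\mathcal A)\le\Prob(\mathcal A)^{1/2}(\E Z^{2n})^{1/2}/\E Z^n$.

The next proof conditions on slightly more than $n$ replicas, which leaves a negative power of $Z$. Such a power is log-concave in the couplings, a fact also exploited in~\cite{DH}. We combine it with Harg\'e's inequality~\cite{Harge}: if $X$ has a log-concave density with respect to the law of a Gaussian vector $X_0$, then $\E\phi(X-\E X)\le\E\phi(X_0-\E X_0)$ for every convex $\phi$.

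\begin{proposition}\label{tilt}
Fix $\beta,\beta'>0$, let $n$ exceed a constant depending only on them, and put $\theta=n\beta$. For every $\varepsilon>0$ it is $n$-typical that $\|J-\theta\xi\xi^T/N\|\le8$ for some $\xi$, and that
\[
|\ln\tau(\beta')-\ln Z(\beta')+NF(\beta')|\le2\varepsilon N .
\]
\end{proposition}

\begin{proof}
We may assume $\varepsilon\le\min(1,\beta'^2/2)$. Write $F'=F(\beta')$.

\emph{The spike.} Let $\mathcal B=\mathcal B(\theta,1)$, defined with $\mathcal K_\eta(\beta')$ for any fixed $\eta$. Put $w=n/(2n-1)\ge1/2$. Convexity of $\ln Z$ in the inverse temperature gives $Z(\beta)^n\le(Z(\beta/2)^{2n})^{1-w}Z(\theta)^w$. By H\"older's inequality,
\[
\E[Z(\beta)^n1_{\mathcal B}]\le\bigl(\E Z(\beta/2)^{2n}\bigr)^{1-w}\bigl(\E[Z(\theta)1_{\mathcal B}]\bigr)^w .
\]
By Lemma~\ref{L1}, both $\E Z(\beta)^n$ and $\E Z(\beta/2)^{2n}$ have exponential rate $\ln2+\theta^2/4+O(e^{-cn})$. With Lemma~\ref{spike} we get $N^{-1}\ln\Prob_n(\mathcal B)\le-1/80+O(e^{-cn})+o(1)$. So (\ref{dec}) with $r=1$ is $n$-typical. It implies $\|J-\theta\xi\xi^T/N\|\le7+\theta/N\le8$. Proposition~\ref{cross} at $\beta'$, with $\eta$ chosen as it requires, gives the upper bound on $\tau(\beta')$.

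\emph{The equator.} Let $k=\lceil n\rceil$, $\rho=1/(8\beta\beta'k)$ and $s=2\varepsilon/\beta'^2\le1$. Let $\mathcal G$ be the set of $k$-tuples with $|\sigma^a\cdot\sigma^1|\ge(1-\rho)N$ for all $a$, and put
\[
G=Z(\beta)^{n-k}\sum_{(\sigma^a)\in\mathcal G}e^{\beta\sum_aH(\sigma^a)}\,Z(\beta';Q_{\sigma^1})^s .
\]
We claim that
\begin{equation}\label{claim}
\E G\le\E Z(\beta)^n\,\exp\bigl(N(sF'+s^2\beta'^2/4)+o(N)\bigr).
\end{equation}
By replacement it suffices to treat Gaussian couplings.

Fix a tuple in $\mathcal G$. Let $\bar\E$ be the average over $J$ reweighted by $Z(\beta)^{n-k}e^{\beta\sum_aH(\sigma^a)}$. As $n\le k$, this law has a log-concave density with respect to the Gaussian law. Integration by parts gives its mean,
\[
\bar J=\beta\sum_aM_{\sigma^a}-\beta(k-n)\,\bar\E\langle M_\sigma\rangle .
\]
Since $H_{M_\xi}(\sigma)=\frac12((\sigma\cdot\xi)^2/N-1)\ge-\frac12$, we have $H_{\bar J}(\sigma)\le\frac{\beta}{2N}\sum_a(\sigma\cdot\sigma^a)^2$.

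The function $Z(\beta';Q_{\sigma^1})^s$ is convex in $J$. By Harg\'e's inequality, with $W$ a Gaussian SK matrix,
\[
\bar\E Z(\beta';Q_{\sigma^1})^s\le\E\Bigl(\sum_\sigma e^{\beta'H_W(\sigma)}\psi(\sigma)\Bigr)^s,\qquad\psi=1_{Q_{\sigma^1}}e^{\beta'H_{\bar J}} .
\]
The law of $W$ is gauge invariant. Averaging over the gauge inside the concave power $s$ bounds the right side by $\E Z_W(\beta')^s\,(2^{-N}\sum_\sigma\psi(\sigma))^s$.

Write $\sigma^a=\pm\sigma^1+\sqrt{2N\rho}\,v_a$, with $|v_a|\le1$. On $Q_{\sigma^1}$ we have $(\sigma\cdot\sigma^a)^2\le4N\rho(\sigma\cdot v_a)^2+2$. Therefore $\psi\le\exp(1+\frac1{4k}\sum_a(\sigma\cdot v_a)^2)$. For uniform $\sigma$, the mean of $e^{(\sigma\cdot v_a)^2/4}$ is at most $\sqrt2$, since $\sigma\cdot v_a$ is sub-Gaussian. By convexity $2^{-N}\sum\psi\le e\sqrt2$. The normalising constants of the averages $\bar\E$, summed over the tuples, are at most $\E Z(\beta)^n$. With (\ref{conc}) this proves (\ref{claim}).

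Now draw $J$ from $\Prob_n$, and then $k$ replicas from the Gibbs measure at $\beta$. By (\ref{claim}) and Markov's inequality, the probability that the tuple is in $\mathcal G$ and that $Z(\beta';Q_{\sigma^1})>e^{N(F'+\varepsilon)}$ is at most $\exp(-N\varepsilon^2/\beta'^2+o(N))$. It is thus $n$-typical that the Gibbs probability of this event is below $1/2$.

On the other hand, by Lemma~\ref{mattis}(i), all $k$ replicas are within $CN/\theta^2$ flips of $\pm\xi$ with Gibbs probability close to one. For large $n$ we have $4C/\theta^2\le\rho$, so they then form a tuple of $\mathcal G$. Hence there is $\zeta$ within $N/100$ flips of $\pm\xi$ with $Z(\beta';Q_\zeta)\le e^{N(F'+\varepsilon)}$. Note that $\ln Z(\beta')\ge\beta'N(\theta-8)/2\ge N(F'+2)$. Lemma~\ref{mattis}(iii) at $\beta'$ therefore applies with $t=Z(\beta')e^{-N(F'+2\varepsilon)}$, and gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
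For the lower bound take $x'>x$, $n=n(x')$ and $3\varepsilon<x'-x$. By (\ref{Ztyp}) and Proposition~\ref{tilt} with $\beta'=\beta$, it is $n$-typical that $|\ln Z-N(x'+F)|\le\varepsilon N$ and $\ln\tau\ge N(x'-3\varepsilon)$. On this event both $\tau$ and $\tg$ exceed $e^{xN}$. Its $\Prob$-probability is at least
\[
\tfrac12\,\E Z^n\,e^{-nN(x'+F+\varepsilon)}=e^{-N(I(x')+n\varepsilon)+o(N)} .
\]
Let $\varepsilon\to0$ and $x'\to x$.

For the upper bound let $\mathcal S=\{N\tg\ge e^{xN}\}$, which contains both events of the theorem. In this paragraph put $\theta=2x/\beta$, and take $\delta,\eta,d$ from Proposition~\ref{cross} for $\theta$ and $\varepsilon/2$. By (\ref{norm}) we may assume $\|J\|\le N^{1/8}$, at a superexponentially small cost. On $\mathcal S$, Lemma~\ref{crude} then gives $\beta\max H\ge(x-2)N$, so that $Z(\theta)\ge e^{N(\theta^2/2-2\theta/\beta)}$. By Lemma~\ref{spike},
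\[
\limsup_N\frac1N\ln\Prob\bigl(\mathcal S\cap\mathcal B(\theta,\delta\theta)\bigr)\le\ln2-\frac{\theta^2}4+\frac{2\theta}\beta-\frac{\delta^2\theta^2}{40}.
\]
Since $I(x)=\theta^2/4+O(\theta)$ and $\delta$ depends only on $\beta$, this is below $-I(x)-2$ for large $x$. Outside $\mathcal B(\theta,\delta\theta)$ we use Lemma~\ref{slab} and Proposition~\ref{cross}. The result is that, for every $\varepsilon>0$,
\begin{equation}\label{key}
\Prob\bigl(\mathcal S,\ \ln Z<N(x+F-\varepsilon)\bigr)\le e^{-N(I(x)+1)} .
\end{equation}
Markov's inequality for $Z^{n(x)}$ gives $\Prob(\ln Z\ge N(x+F-\varepsilon))\le e^{-N(I(x)-n(x)\varepsilon)+o(N)}$. Let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $n=n(x)$, and let $\mathcal A$ be $n$-typical, say $\Prob_n(\mathcal A^c)\le e^{-\gamma N}$ with $\gamma>0$. With $\varepsilon'=\gamma/(2n)$,
\[
\Prob\bigl(\mathcal A^c,\ \ln Z\ge N(x+F-\varepsilon')\bigr)\le e^{-\gamma N}\,\E Z^n\,e^{-nN(x+F-\varepsilon')}=e^{-N(I(x)+\gamma/2)+o(N)} .
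\]
By (\ref{key}) and Theorem~\ref{T1}, the conditional probability of $\mathcal A$ given $\ln\tau\ge xN$ tends to one. So (a) and (b) follow from (\ref{Ztyp}) and Proposition~\ref{tilt}, used at $\beta'$ and at $\beta$. Parts (c) and (d) follow from Lemma~\ref{mattis}(ii) and from (b) with $\varepsilon=1/x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Here $\theta=2B/(\beta N)\to\infty$, and $N^2\varphi(p)$ is of order $N\theta^2\gg N$. For a given $\xi$, let $\mathbb Q_p$ make the $g_{ij}\xi_i\xi_j$ independent signs with mean $p$. Under $\mathbb Q_p$ we have $J=\theta M_\xi+W$, where $W$ obeys (\ref{norm}).

For the lower bound use $p'=(1+\varepsilon)p$ and $\theta'=(1+\varepsilon)\theta$, with $\varepsilon$ small. With $\mathbb Q_{p'}$-probability tending to one, $\|J-\theta'\xi\xi^T/N\|\le8$. Then $\mu(Q_\xi)\le e^{-(1+\varepsilon)B+O(N)}$, and $\tau>e^B$ by Lemma~\ref{mattis}(iii). The relative entropy of $\mathbb Q_{p'}$ with respect to $\Prob$ is $\binom N2\varphi(p')$. The entropy inequality gives $\ln\Prob(\tau>e^B)\ge-(1+o(1))\frac12N^2\varphi(p')$. Let $\varepsilon\to0$.

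For the upper bound, (\ref{norm}) lets us discard the event $\|J\|>\theta N^{1/8}$. Lemma~\ref{crude} then gives $\ln\tau\le\beta\max H+o(B)$. So $\ln\tau\ge B$ forces $\sum_{i<j}g_{ij}\xi_i\xi_j\ge(1-o(1))pN^2/2$ for some $\xi$. On this event
\[
d\Prob/d\mathbb Q_p\le\exp\bigl(-(1-o(1))\tfrac12N^2\varphi(p)\bigr),
\]
and summing over the $2^N$ choices of $\xi$ proves the bound. Requiring also $\|W\|\ge\varepsilon\theta$ costs a further factor $2\cdot9^Ne^{-N\varepsilon^2\theta^2/16}$. The conditional probability of that is negligible, which gives the spike. Finally $\lambda_N=(1+o(1))\theta$ and $\max H\le N\lambda_N/2$, which give the last claim.
\end{proof}

Two consequences are worth recording. The first is about disorder averages. Lemma~\ref{crude} and (\ref{norm}) show that every fixed moment of $\tau$ grows at most exponentially in $N$. So Laplace's method applies to Theorem~\ref{T1}. For all large $n$, the samples with $\ln\tau<x_0N$ contribute negligibly, and
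\[
\E\,\tau^n=e^{o(N)}\,\E Z^n\big/e^{n\E\ln Z}.
\]

The second is about the rare sample argument of~\cite{MG}. Suppose the distribution of $\ln\tau$ has width $N^\psi$ and a rescaled tail $\exp(-u^\omega)$, and that this form extends to barriers $N^b$. Then $(b-\psi)\omega=\alpha$. Theorems~\ref{T1} and~\ref{T3} give $\alpha=2b-1$ for all $b\in[1,3/2]$, and this is compatible with a single pair of exponents only if $\psi=1/2$ and $\omega=2$. A scaling form with $\psi\le1/3$ therefore cannot describe this whole range. A value of $\omega$ measured in the typical window is no evidence against ferromagnetic samples in the far tail.

In conclusion, at any temperature the far tail of $\ln\tau$ in the SK model is the upper tail of $\ln Z$, shifted by the Parisi free energy. The samples in it are hidden ferromagnets, with a single large eigenvalue, few small local fields and an overlap close to one. They are slow at a second temperature by a predictable amount. The threshold $x_0$ has not been optimised, and the value given by the proof is very large at low temperature. Our results do not cover $x<x_0$, and in particular they leave open the window $\ln\tau\sim N^{1/3}$ that simulations explore. They do not contradict the data of~\cite{MG,Bil}. They show that the ferromagnetic samples, which were not seen there, do take over deep in the tail.

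\begin{thebibliography}{99}
\bibitem{SK} D. Sherrington and S. Kirkpatrick, Phys. Rev. Lett. {\bf 35} (1975) 1792.
\bibitem{RM} G. J. Rodgers and M. A. Moore, J. Phys. A {\bf 22} (1989) 1085.
\bibitem{AB} A. Billoire, J. Stat. Mech. (2010) P11034.
\bibitem{BJ} G. Ben Arous and A. Jagannath, \emph{Spectral gap estimates in mean field spin glasses}, arXiv:1705.04243.
\bibitem{Sellke} M. Sellke, \emph{Exponentially slow mixing of the low temperature SK model}, arXiv:2511.22621.
\bibitem{OAI} OpenAI, \emph{Stretched-exponential barriers for typical SK initial states} and \emph{A typical-start upper bound for low-temperature SK Glauber dynamics}, preprints (2026), github.com/openai/math.
\bibitem{MG} C. Monthus and T. Garel, \emph{Eigenvalue method to compute the largest relaxation time of disordered systems}, arXiv:0910.4833.
\bibitem{Bil} A. Billoire, \emph{What makes slow samples slow in the Sherrington-Kirkpatrick model}, arXiv:1011.3420.
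\bibitem{Tal07} M. Talagrand, \emph{Large deviations, Guerra's and A.S.S. schemes, and the Parisi hypothesis}, J. Stat. Phys. {\bf 126} (2007) 837.
\bibitem{Pan} D. Panchenko, \emph{Exponential control of overlap in the replica method for $p$-spin Sherrington-Kirkpatrick model}, arXiv:math-ph/0701074.
\bibitem{AL} P. M. Aronow and P. Lopatto, \emph{Quantitative Parisi formulas and fluctuations in the Sherrington-Kirkpatrick model}, arXiv:2609.09103.
\bibitem{CGKLM} H.-B. Chen, A. Guionnet, J. Ko, B. Lacroix-A-Chez-Toine and J.-C. Mourrat, \emph{One-sided large deviations for the ground-state energy of spin glasses}, arXiv:2603.06368.
\bibitem{GH} A. Guionnet and J. Husson, \emph{Large deviations for the largest eigenvalue of Rademacher matrices}, Ann. Probab. {\bf 48} (2020) 1436.
\bibitem{GGY} R. Gheissari, C. Grant and T. Yu, \emph{Mixing times of Langevin dynamics for spiked matrix models}, arXiv:2604.20008.
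\bibitem{Tal06} M. Talagrand, \emph{The Parisi formula}, Ann. Math. {\bf 163} (2006) 221.
\bibitem{CH} P. Carmona and Y. Hu, Ann. Inst. H. Poincar\'e Probab. Stat. {\bf 42} (2006) 215.
\bibitem{Cha09} S. Chatterjee, \emph{Disorder chaos and multiple valleys in spin glasses}, arXiv:0907.3381.
\bibitem{Subag} E. Subag, \emph{Free energy landscapes in spherical spin glasses}, arXiv:1804.10576.
\bibitem{CPS} W.-K. Chen, D. Panchenko and E. Subag, \emph{The generalized TAP free energy}, arXiv:1812.05066.
\bibitem{Tal95} M. Talagrand, \emph{Concentration of measure and isoperimetric inequalities in product spaces}, Publ. Math. IH\'ES {\bf 81} (1995) 73.
\bibitem{Cha07} S. Chatterjee, \emph{Stein's method for concentration inequalities}, Probab. Theory Relat. Fields {\bf 138} (2007) 305.
\bibitem{DH} H. Du and B. Huang, \emph{Fluctuations of the Sherrington-Kirkpatrick free energy at critical temperature}, arXiv:2607.02172.
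\bibitem{Harge} G. Harg\'e, \emph{A convex/log-concave correlation inequality for Gaussian measure and an application to abstract Wiener spaces}, Probab. Theory Relat. Fields {\bf 130} (2004) 415.
\end{thebibliography}

\end{document}
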